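\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\PP}{\mathbf{P}}

\title{A singly exponential bound for the semiring complexity\\ of Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every Schur polynomial $s_\lambda(x_1,\dots,x_k)$ can be computed with
$O(8^k k^{-4}\log(\lambda_1+1))$ additions and multiplications.
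The previous bound had $k^{(1/4+o(1))k^2}$ in front of the logarithm.
For shapes with a bounded Durfee square, we obtain circuits of size
polynomial in $k$ and linear in $\log\lambda_1$.
Both results are cases of one estimate, which is also linear in $k$ for fixed $\lambda$.
\end{abstract}

\section{Introduction and main results}

For a polynomial $f$ with nonnegative integer coefficients, let $L(f)$ be the least
number of additions and multiplications needed to obtain $f$ from its variables and
positive integer constants. Intermediate results may be reused.
This number is called the \emph{semiring complexity} of $f$.

We study $L(s_\lambda)$, where $s_\lambda=s_\lambda(x_1,\dots,x_k)$ is a Schur polynomial.
Throughout, $k\ge2$ and $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell>0)$, with $1\le\ell\le k$.
Fomin, Grigoriev, Nogneng and Schost \cite{FGNS} proved that
\begin{equation}\label{eq:old}
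L(s_\lambda)=O\bigl(\log(\lambda_1)\,k^5\,2^{k\ell}\,\ell^{d}\bigr),
\qquad d=\max_j\lambda'_j(k-\lambda'_j),
\end{equation}
where $\lambda'$ is the conjugate partition.
The coefficient of the logarithm reaches $k^{(1/4+o(1))k^2}$,
and it is exponential in $k$ already for two-row shapes.
We know of no later improvement.
An earlier algorithm of Demmel and Koev \cite{DK} gives
$L(s_\lambda)=O(e^{5.2\sqrt{|\lambda|}}\ell k)$, which is better when $\lambda$ is small.
The authors of \cite{FGNS} asked for a result covering both regimes.

Our theorem improves \eqref{eq:old} and provides such a result. It uses two quantities.
For a partition $\mu$, let $E(\mu)$ be the number of pairs consisting of a partition
$\nu\subseteq\mu$ and a removable corner box of $\nu$; thus $E(\varnothing)=0$.
For $1\le j\le k$, let $\Theta_j$ be the number of semistandard tableaux with three columns
of height $j$ and entries at most $k$. By the hook-content formula \cite[\S7.21]{EC2},
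\begin{equation}\label{eq:theta}
\Theta_j=\frac{2}{(k+1)(k+2)^2}\binom{k+2}{j}\binom{k+2}{j+1}\binom{k+2}{j+2}.
\end{equation}
It is clear from the definition that $\Theta_j\le\binom kj^3$.

\begin{theorem}\label{th:main}
Let $m_j$ be the number of columns of height $j$ in $\lambda$.
Choose any interval $I$ of integers, possibly empty, and let $\mu$ be the shape
formed by the columns of $\lambda$ with heights in $I$.
Let $g$ and $h$ be the heights of the columns immediately to the left and to the right
of $\mu$, with $g=k$, respectively $h=0$, if there is no such column. Then
\begin{equation}\label{eq:main}
L(s_\lambda)\le 4k\binom kg\binom kh E(\mu)
+\sum_{\substack{j\notin I\\ m_j>0}}
\left(j\binom kj+4\,\Theta_j\,\lceil\log_2(m_j+1)\rceil\right).
\end{equation}
The first term is zero if $\mu$ is empty.
\end{theorem}

Three choices of $I$ yield the following bounds, in which all implied constants are absolute.

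\begin{corollary}\label{cor:all}
For every $\lambda$, we have $L(s_\lambda)=O\bigl(8^k k^{-4}\log(\lambda_1+1)\bigr)$.
\end{corollary}

\begin{corollary}\label{cor:rank}
Let $1\le r\le k/2$ be an integer such that at most $r$ columns of $\lambda$ have height
strictly between $r$ and $k-r$. Then
\[
L(s_\lambda)=O\left(r\binom kr^{3}(k+\log\lambda_1)\right).
\]
The hypothesis on the columns holds whenever the Durfee square of $\lambda$ has side at most $r$,
and in particular whenever $\lambda$ has at most $r$ rows.
\end{corollary}

\begin{corollary}\label{cor:small}
If $n=|\lambda|$, then $L(s_\lambda)\le 4k\sqrt{2n}\;e^{\pi\sqrt{2n/3}}$.
\end{corollary}

\begin{remark}
The improvements over \eqref{eq:old} are Corollaries \ref{cor:all} and \ref{cor:rank}.
Corollary \ref{cor:small} shows that Theorem \ref{th:main} also contains the Demmel--Koev bound.
Algorithms of comparable cost for small shapes were given by
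Chan, Drensky, Edelman, Kan and Koev \cite{CDEKK}.
For one-row shapes, the separate bound $O(k^2\log\lambda_1)$ of \cite{FGNS}
remains better than ours.
\end{remark}

The proof is elementary. From \cite{FGNS} we take the description of rectangular tableaux
as multichains of columns, and the idea of cutting a diagram wherever its column height changes.
The large factors in \eqref{eq:old} come from listing maximal chains, and from listing all
simultaneous choices of columns at the cuts. We avoid both lists:
\begin{itemize}
\item each piece of the diagram is represented by a transfer matrix, so the cuts
can be processed one after another (Section \ref{sec:transfer});
\item the matrix of a rectangle is a power, computed by repeated squaring
(Section \ref{sec:rect});
\item the matrix of $\mu$ is computed by adding one box at a time, which never requires
listing its possible columns (Section \ref{sec:boxes}).
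\end{itemize}
The first two steps apply the classical transfer-matrix method \cite[\S4.7]{EC1}.
The third adapts the dynamic programming of \cite{DK,CDEKK} to tableaux with boundary conditions.

\section{Related problems}

The strongest upper bound one could hope for is polynomial in $k$ and $\log\lambda_1$
for all shapes. We neither prove nor disprove it.
Even the following weaker question of Fomin, Grigoriev and Koshevoy is not settled here.

\begin{problem}[{\cite[Problem 3.2]{FGK}}]\label{pr:poly}
Does $L(s_\lambda)\le(k+|\lambda|)^{O(1)}$ hold for all $k$ and $\lambda$?
\end{problem}

Corollary \ref{cor:all} gives a positive answer in the range $k=O(\log|\lambda|)$,
whereas \eqref{eq:old} does so only for $k^2\log k=O(\log|\lambda|)$.
Corollary \ref{cor:rank} gives the stronger, logarithmic form for every fixed $r$.
Polynomial bounds in $k$ and $|\lambda|$ are known when division is allowed \cite{FGK},
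and for the tropicalization of $s_\lambda$ \cite{GK,WY}.

Some dependence on $k$ in front of the logarithm is necessary.
Moreover, this dependence must be exponential for any method which,
like that of \cite{FGNS} and that of Section \ref{sec:rect},
remains valid when the column monomials are replaced by independent variables.
To state this, let $\PP_j$ be the set of columns $\cc=(c_1<\cdots<c_j)$ with entries in
$\{1,\dots,k\}$, ordered entrywise, and put
\[
Z_{j,m}=\sum_{\cc_1\le\cdots\le\cc_m\ \text{in}\ \PP_j} z_{\cc_1}\cdots z_{\cc_m}.
\]
Substituting $z_\cc=x_{c_1}\cdots x_{c_j}$ turns $Z_{j,m}$ into $s_{(m^j)}$.

\begin{proposition}\label{prop:lower}
Let $m\ge3$.
\begin{enumerate}
\item[\rm(a)] $L(s_{(m)})\ge\frac13k\log_2(m-1)$.
\item[\rm(b)] For $j=\lfloor k/2\rfloor$, we have
\[
\Omega(2^k k^{-5/2}\log m)\le L(Z_{j,m})\le O(8^k k^{-9/2}\log m).
\]
\end{enumerate}
\end{proposition}

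\begin{proof}
We use the degree bound of Baur and Strassen \cite{BS} in the following form.
If $F$ is a complex form of degree $m$ in $N$ variables whose first partial derivatives
have no common zero except the origin, then every arithmetic circuit for $F$ has at least
$\frac13N\log_2(m-1)$ gates.

(a) Here $s_{(m)}$ is the complete homogeneous polynomial $h_m$, and
$\partial h_m/\partial x_i=\varphi(x_i)$, where $\varphi(t)=h_{m-1}(x_1,\dots,x_k,t)$.
Suppose that these derivatives all vanish at a nonzero point.
After deleting its zero coordinates and decreasing $k$ accordingly,
we may assume that every $x_i$ is nonzero.
Put $p(t)=\prod_i(t-x_i)$ and $n=m+k-1$. Expanding $t^n/p(t)$ at infinity gives
\[
t^n=\varphi(t)p(t)+\rho(t),\qquad \deg\rho<k.
\]
Since $\varphi$ vanishes at every root of $p$, the polynomial $p$ divides $(\varphi p)'$.
Hence it divides $t(\varphi p)'-n\varphi p=n\rho-t\rho'$.
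The latter has degree less than $k$, so it is zero.
As $\deg\rho<n$, this forces $\rho=0$. Thus $p$ divides $t^n$, a contradiction.

(b) The entry sum takes $j(k-j)+1$ values on $\PP_j$, and distinct columns with equal sums
are incomparable. So $\PP_j$ has an antichain of size at least
$\binom kj/(j(k-j)+1)=\Omega(2^kk^{-5/2})$.
Setting all other variables to zero turns $Z_{j,m}$ into the sum of $z_\cc^m$ over this antichain,
and the degree bound applies.
The upper bound follows from \eqref{eq:theta} and the proof of Lemma \ref{lem:rect} below,
with $z_\cc$ in place of $\xx^\cc$.
\end{proof}

Part (b) is not a lower bound for Schur polynomials, whose column monomials satisfy
many relations. It shows that a positive answer to the next question would have to use them.

\begin{problem}
Is $L(s_\lambda)\le k^{O(1)}\log\lambda_1+C(k)$ for some function $C$?
\end{problem}

\section{Schur polynomials as products of transfer matrices}\label{sec:transfer}

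All tableaux below are semistandard with entries in $\{1,\dots,k\}$:
rows increase weakly and columns increase strictly.
For a tableau or a column $U$, let $\xx^U$ be the product of the variables indexed by its entries.
Then $s_\lambda=\sum_U\xx^U$, summed over the tableaux of shape $\lambda$.

The sets $\PP_k$ and $\PP_0$ each have one element, namely $(1,\dots,k)$ and the empty column.
For $\ba\in\PP_g$ and $j\le g$, write $\ba|_j$ for the column formed by the top $j$ entries of $\ba$.

\begin{definition}[\emph{Transfer matrix of a shape}]\label{def:T}
Let $\nu$ be a nonempty shape whose column heights all lie in $[h,g]$, where $0\le h\le g\le k$.
The matrix $T_\nu^{g,h}$ has rows indexed by $\PP_g$ and columns indexed by $\PP_h$.
Its $(\ba,\bb)$ entry is the sum of $\xx^U$ over the tableaux $U$ of shape $\nu$ such that
\begin{itemize}
\item $U(i,1)\ge a_i$ for $1\le i\le\nu'_1$;
\item $U(i,\nu_1)=b_i$ for $1\le i\le h$.
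\end{itemize}
In words, $U$ can be placed to the right of $\ba$, and its last column begins with $\bb$.
\end{definition}

For $g=k$ and $h=0$, every tableau satisfies both conditions. Therefore
\begin{equation}\label{eq:sT}
s_\lambda=T_\lambda^{k,0},
\end{equation}
where a $1\times1$ matrix is identified with its entry.

\begin{lemma}\label{lem:glue}
Let a vertical cut divide $\nu$ into nonempty shapes $\alpha$ on the left and $\beta$ on the right.
Let $p$ be at most the height of the last column of $\alpha$ and at least the height
of the first column of $\beta$. Then
\[
T_\nu^{g,h}=T_\alpha^{g,p}\,T_\beta^{p,h}.
\]
\end{lemma}

\begin{proof}
Let $U$ and $V$ be tableaux of shapes $\alpha$ and $\beta$, and let $\cc\in\PP_p$
be the top of the last column of $U$.
Their juxtaposition is a tableau exactly when $V(i,1)\ge c_i$ for all $i\le\beta'_1$.
Every tableau of shape $\nu$ arises once in this way, and its weight is $\xx^U\xx^V$.
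Grouping the pairs $(U,V)$ according to $\cc$ gives the matrix product.
\end{proof}

Our matrices and vectors may have zero entries. These cause no difficulty in a
$\{+,\times\}$-circuit: a term that is identically zero is left out,
which can only reduce the number of gates.

\section{Rectangular shapes}\label{sec:rect}

\begin{definition}[\emph{Column matrix, truncation matrix}]
For $1\le j\le k$, define a square matrix $A_j$ indexed by $\PP_j$ by
\[
A_j(\ba,\bb)=\begin{cases}\xx^\bb&\text{if }\ba\le\bb,\\0&\text{otherwise.}\end{cases}
\]
For $0\le j\le g\le k$, let $R^{g,j}$ be the $\PP_g\times\PP_j$ matrix whose
$(\ba,\bb)$ entry is $1$ if $\ba|_j=\bb$, and $0$ otherwise.
\end{definition}

The entry $A_j^m(\ba,\bb)$ is the sum of $\xx^{\cc_1}\cdots\xx^{\cc_m}$
over all sequences $\ba\le\cc_1\le\cdots\le\cc_m=\bb$.
The columns $\cc_1,\dots,\cc_m$ form a rectangular tableau, so
\begin{equation}\label{eq:rect}
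T_{(m^j)}^{g,j}=R^{g,j}A_j^m\qquad(m\ge1).
\end{equation}
Each row of $R^{g,j}$ contains a single $1$.
Multiplying a row vector by $R^{g,j}$ therefore takes fewer than $\binom kg$ additions.

\begin{example}
Let $k=3$ and $\lambda=(p+q,p)$, with $p,q\ge1$.
List $\PP_2$ as $12,13,23$ and $\PP_1$ as $1,2,3$.
Then \eqref{eq:sT}, Lemma \ref{lem:glue} and \eqref{eq:rect} give
\[
s_\lambda=
\begin{pmatrix}1&0&0\end{pmatrix}
\begin{pmatrix}x_1x_2&x_1x_3&x_2x_3\\0&x_1x_3&x_2x_3\\0&0&x_2x_3\end{pmatrix}^{\!p}
\begin{pmatrix}1&0&0\\1&0&0\\0&1&0\end{pmatrix}
\begin{pmatrix}x_1&x_2&x_3\\0&x_2&x_3\\0&0&x_3\end{pmatrix}^{\!q}
\begin{pmatrix}1\\1\\1\end{pmatrix}.
\]
For $p=q=1$, this is
$s_{(2,1)}=(x_1x_2+x_1x_3)(x_1+x_2+x_3)+x_2x_3(x_2+x_3)$.
\end{example}

\begin{lemma}\label{lem:rect}
Given the variables and a row vector $v$ indexed by $\PP_j$, one can compute $vA_j^m$ with at most
\[
(j-1)\binom kj+4\,\Theta_j\,\lceil\log_2(m+1)\rceil
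\]
additions and multiplications.
\end{lemma}

\begin{proof}
The monomials $\xx^\cc$, for $\cc\in\PP_j$, take at most $(j-1)\binom kj$ multiplications.

If $B$ is a power of $A_j$, then $B(\ba,\bb)=0$ unless $\ba\le\bb$. Hence
\[
B^2(\ba,\cc)=\sum_{\bb:\ \ba\le\bb\le\cc}B(\ba,\bb)B(\bb,\cc).
\]
Computing all these entries takes one multiplication and at most one addition
for each triple $\ba\le\bb\le\cc$. There are exactly $\Theta_j$ such triples.
Multiplying a vector by $B$ takes at most two operations for each pair $\ba\le\bb$,
so again at most $2\Theta_j$ operations.

The integer $m$ has $b=\lceil\log_2(m+1)\rceil$ binary digits.
Compute $A_j,A_j^2,\dots,A_j^{2^{b-1}}$ by $b-1$ squarings,
and multiply $v$ in turn by the powers corresponding to the nonzero digits.
This takes at most $4\Theta_jb$ operations.
\end{proof}

\section{Tableaux with restricted entries}\label{sec:boxes}

Lemma \ref{lem:rect} is expensive for a column of height near $k/2$,
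even if the diagram has only one such column.
The next lemma has no such cost, because it keeps track of subshapes instead of columns.

\begin{lemma}\label{lem:boxes}
Suppose that each box of a shape $\mu$ is assigned a set of allowed entries.
The sum of $\xx^U$ over the tableaux $U$ of shape $\mu$ with all entries allowed
is either zero or computable with at most $2kE(\mu)$ additions and multiplications.
\end{lemma}

\begin{proof}
Put $c=\mu_1$. For $\nu\subseteq\mu$, $1\le t\le k$ and $0\le j\le c$,
let $G_t(\nu,j)$ be the sum of $\xx^U$ over the tableaux $U$ of shape $\nu$ in which
all entries are allowed, all entries are at most $t$,
and $t$ occurs only in the first $j$ columns.
Set $G_0(\varnothing,c)=1$, and $G_0(\nu,c)=0$ for $\nu\ne\varnothing$.
We want $G_k(\mu,c)$. By definition,
\[
G_t(\nu,0)=G_{t-1}(\nu,c).
\]

Let $j\ge1$, and consider a tableau counted by $G_t(\nu,j)$ but not by $G_t(\nu,j-1)$.
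Its column $j$ contains $t$, necessarily in the bottom box $u$.
A box immediately to the right of $u$ would also contain $t$, which is excluded.
So $u$ is a removable corner of $\nu$, and deleting it leaves a tableau counted by
$G_t(\nu\setminus u,j-1)$.

Conversely, suppose that column $j$ of $\nu$ ends in a removable corner $u$ where $t$ is allowed.
Take a tableau counted by $G_t(\nu\setminus u,j-1)$ and write $t$ in $u$.
The entry to the left of $u$, if any, is at most $t$.
The entry above $u$, if any, is less than $t$, since it lies in column $j$.
So we obtain a tableau counted by $G_t(\nu,j)$ but not by $G_t(\nu,j-1)$.

Thus, if such a corner $u$ exists, then
\begin{equation}\label{eq:dp}
G_t(\nu,j)=G_t(\nu,j-1)+x_t\,G_t(\nu\setminus u,j-1),
\end{equation}
and otherwise $G_t(\nu,j)=G_t(\nu,j-1)$.
Evaluate these relations in lexicographic order of $(t,j)$.
Only \eqref{eq:dp} requires gates, two for each triple $(t,\nu,u)$,
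and there are at most $kE(\mu)$ such triples.
\end{proof}

\begin{corollary}\label{cor:block}
Let $\mu$ be nonempty, with column heights in $[h,g]$.
Given the variables and a row vector $v$ indexed by $\PP_g$, one can compute $vT_\mu^{g,h}$
with at most $4k\binom kg\binom khE(\mu)$ additions and multiplications.
\end{corollary}

\begin{proof}
The conditions in Definition \ref{def:T} restrict the entries of individual boxes.
By Lemma \ref{lem:boxes}, each of the $\binom kg\binom kh$ matrix entries
costs at most $2kE(\mu)$ operations.
Multiplication by $v$ adds at most two operations per entry, and $2\le 2kE(\mu)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $I$ is an interval, the columns of $\mu$ are consecutive in $\lambda$.
Cut $\lambda$ vertically into the piece $\mu$, if it is nonempty,
and the rectangles $(m_j^{\,j})$ with $j\notin I$ and $m_j>0$.

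We process the pieces from left to right, keeping a row vector $v$ indexed by some $\PP_p$.
Initially $p=k$ and $v=(1)$.
\begin{itemize}
\item At a rectangle of height $j$, replace $v$ by $vR^{p,j}A_j^{m_j}$, and $p$ by $j$.
\item On reaching $\mu$, we have $p=g$. Replace $v$ by $vT_\mu^{g,h}$, and $p$ by $h$.
\end{itemize}
By Lemma \ref{lem:glue} and \eqref{eq:rect}, after each step $v=T_\nu^{k,p}$,
where $\nu$ is the part of $\lambda$ processed so far.
At the end, $vR^{p,0}=T_\lambda^{k,0}=s_\lambda$.

A truncation costs nothing at the start, where $v$ has one entry.
It also costs nothing directly after $\mu$, where it is the identity $R^{h,h}$.
Every other truncation follows a rectangle of some height $j$ and takes
fewer than $\binom kj$ additions, which we charge to that rectangle.
By Lemma \ref{lem:rect}, the total charged to this rectangle is at most
\[
j\binom kj+4\,\Theta_j\,\lceil\log_2(m_j+1)\rceil.
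\]
Adding the cost of $\mu$ from Corollary \ref{cor:block} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Take $I=\varnothing$.
Every binomial coefficient in \eqref{eq:theta} is $O(2^k/\sqrt k)$.
Using this for two of them and summing the third over $j$, we get
$\sum_j\Theta_j=O(8^k/k^4)$.
Also $\sum_jj\binom kj=k2^{k-1}=O(8^k/k^4)$, and $m_j\le\lambda_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Take $I=\{j: r<j<k-r\}$, and put $N=\binom kr$.
The shape $\mu$ fits in a rectangle with $k-r$ rows and $r$ columns.
It therefore has at most $N$ subpartitions, each with at most $r$ removable corners,
so $E(\mu)\le rN$.
If $\mu$ is nonempty, then $g\ge k-r$ and $h\le r$.
The first term of \eqref{eq:main} is thus at most $4krN^3$.

The sum has at most $2r+1$ terms. In each of them,
$\binom kj\le N$ and $\Theta_j\le N^3$. The stated bound follows.

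Finally, if the Durfee square has side at most $r$, then $\lambda_{r+1}\le r$.
This says that at most $r$ columns are taller than $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Take $I=\{1,\dots,k\}$. Then $\mu=\lambda$, $g=k$ and $h=0$, so $L(s_\lambda)\le4kE(\lambda)$.
A partition with $q$ removable corners has at least $q(q+1)/2$ boxes.
Hence each subpartition of $\lambda$ has at most $\sqrt{2n}$ removable corners.
For every $t>0$, the number of partitions of size at most $n$ is bounded by
\[
e^{nt}\prod_{i\ge1}\frac1{1-e^{-it}}
=\exp\Bigl(nt+\sum_{a\ge1}\frac1{a(e^{at}-1)}\Bigr)
\le\exp\Bigl(nt+\frac{\pi^2}{6t}\Bigr).
\]
Choosing $t=\pi/\sqrt{6n}$ gives $E(\lambda)\le\sqrt{2n}\,e^{\pi\sqrt{2n/3}}$.
\end{proof}

\end{document}
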